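# A short proof of the structure theorem for the Lie algebra of classical mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLachlan and Murua showed that the Lie algebra of classical mechanics is the direct sum of an abelian algebra of modified potentials and a free Lie algebra on explicit generators. Their proof uses generalized Hall bases. We give a proof that uses only universal properties and two bracket computations: the inverse of the isomorphism is evaluation of a polynomial map at one point. In a supplement, not needed for that proof, we prove their conjecture that systems with Euclidean kinetic energy satisfy no further identities.

## 1. The theorem

All vector spaces are real. A Lie algebra is *of class $\mathfrak P$* if it has a grading
$$L=\bigoplus_{n\ge0}L_n,\qquad [L_m,L_n]\subseteq L_{m+n-1},\qquad L_{-1}=0 .$$
In particular, $L_0$ is abelian. The motivating example is the Poisson algebra of functions polynomial in the momenta, graded by degree in the momenta.

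From now on, $L=L_{\mathfrak P}(A,B)$ is the *Lie algebra of classical mechanics* [1, 2]. It is of class $\mathfrak P$ and is generated by a kinetic energy $A\in L_2$ and a potential energy $B\in L_0$. It is defined by a universal property: in any Lie algebra of class $\mathfrak P$, any two elements of degrees $2$ and $0$ are the images of $A$ and $B$ under a unique graded homomorphism.

On $L_0$ define the product
$$U*U'=[U',[U,A]].$$
It is commutative, by the Jacobi identity and $[L_0,L_0]=0$. We use two free objects.

- Let $(M,*)$ be the free commutative nonassociative algebra on one generator $b$. Let $x\mapsto\bar x$ be the algebra homomorphism $M\to(L_0,*)$ with $\bar b=B$.
- Let $E=\mathbb Ra\oplus M$, where $a$ is a new symbol, and let $F$ be the free Lie algebra on the vector space $E$. Let $\varphi:F\to L$ be the Lie homomorphism with $\varphi(a)=A$ and $\varphi(x)=[\bar x,A]$ for $x\in M$.

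**Theorem 1** (McLachlan–Murua [2, Theorem 1]). *The linear map*
$$M\times F\longrightarrow L,\qquad (x,f)\longmapsto \bar x+\varphi(f)$$
*is bijective. It restricts to an isomorphism of commutative algebras $M\cong(L_0,*)$ and an isomorphism of Lie algebras $F\cong\bigoplus_{n\ge1}L_n$.*

Let $\mathfrak X=\{B,\ B*B,\ (B*B)*B,\dots\}$ be the image of the monomial basis of $M$. In the notation of [2], the theorem reads
$$L_{\mathfrak P}(A,B)\cong\operatorname{span}(\mathfrak X)\oplus L(A,[\mathfrak X,A]).$$
As there, this is a vector space direct sum of two subalgebras. The dimension counts and the entropy $1.8249\ldots$ in [2, §5] are derived from this decomposition.

## 2. Previous work and what is new

McLachlan and Ryland [1] introduced $L$ and studied it by Lazard elimination. Their description is incorrect from order 13 onwards, and it was corrected in [2]. The proof in [2] is the only earlier proof of Theorem 1 that I know. It has three steps.

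1. Construct a generalized Hall basis of the free Lie algebra on $A,B$, for a specially chosen ordering.
2. Select a subset of the Hall words as a basis of the quotient $L$. This requires knowing how the defining ideal of $L$ sits relative to the Hall basis, and is stated in [2] without a separate argument.
3. Classify the selected words by cases, and recognize $\mathfrak X$ together with a generalized Hall basis of a second free Lie algebra.

**The new proof** is Section 3. It uses no Hall bases, orderings, elimination theorem or Poincaré–Birkhoff–Witt theorem, and it never examines the defining ideal. It quotes no theorem about free Lie algebras. The freeness of both summands and the directness of the sum all follow from one formula, (5), which gives the inverse isomorphism explicitly.

The auxiliary algebra in the proof combines two classical ideas. One is to encode a commutative algebra as a quadratic vector field, as in Markus [3]. The other is the wreath product of Lie algebras, in the form of vector fields acting on Lie-algebra-valued functions; see [4].

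**A further result** is Theorem 2 in Section 4, which proves Conjecture 1 of [2]. I know of no earlier proof of it. The case of degree zero was obtained in [2, §3] from a theorem of Bergeron and Loday [5].

## 3. Proof of Theorem 1

**Surjectivity.** Let $S=\bar M+\varphi(F)$. By the Jacobi identity, the set
$$N=\{Z\in L:[S,Z]\subseteq S\}$$
is a Lie subalgebra. It contains $\varphi(E)$, because $\varphi(F)$ is a subalgebra and
$$[\bar y,\varphi(a)]=\varphi(y),\qquad [\bar y,\varphi(x)]=\overline{x*y}\qquad(x,y\in M).$$
Hence $N\supseteq\varphi(F)$. Since also $[\bar M,\bar M]=0$, the space $S$ is a subalgebra. It contains $A$ and $B$, so $S=L$.

**Injectivity.** Extend $*$ to a commutative product on $E$ by $a*E=0$. Let $W$ be the space of pairs $(u,g)$ of polynomial maps $u:E\to E$ and $g:E\to F$. Here a polynomial map is a finite sum of maps $p\mapsto\mu(p,\dots,p)$ with $\mu$ multilinear, constants included. Write
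$$(\partial_uh)(p)=\frac{d}{dt}\Big|_{t=0}h\big(p+t\,u(p)\big)$$
for the derivative along the vector field $u$, and put
$$[(u,g),(v,h)]=\big(\partial_uv-\partial_vu,\ \ \partial_uh-\partial_vg+[g,h]\big).\tag{1}$$
Vector fields act by derivations on the $F$-valued maps with their pointwise bracket, and (1) is the resulting semidirect product. So $W$ is a Lie algebra.

Give $(u,g)$ degree $n$ when $u$ is homogeneous of degree $n$ and $g$ is homogeneous of degree $n-1$, with $g=0$ if $n=0$. By (1), $W$ is of class $\mathfrak P$. Hence there is a homomorphism $\rho:L\to W$ with
$$\rho(A)=\big(\tfrac12\,p*p,\ p\big),\qquad \rho(B)=(b,0),\tag{2}$$
where $p\in E$ is the variable. For constants $x,y\in M$, formula (1) gives
$$[(x,0),\rho(A)]=(x*p,\ x),\qquad [(y,0),(x*p,\ x)]=(x*y,\ 0).\tag{3}$$
Since $b$ generates $M$, it follows that
$$\rho(\bar x)=(x,0),\qquad \rho(\varphi(x))=(x*p,\ x)\qquad\text{for all }x\in M.\tag{4}$$

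Now evaluate at $p=a$. By (2) and (4), $\rho(\varphi(e))$ takes the value $(0,e)$ for every $e\in E$. If two elements of $W$ take the values $(0,f)$ and $(0,f')$ at $a$, then all four derivatives in (1) vanish at $a$, so their bracket takes the value $(0,[f,f'])$. Since $E$ generates $F$, we get $\rho(\varphi(f))(a)=(0,f)$ for every $f\in F$. Therefore
$$\boxed{\ \rho\big(\bar x+\varphi(f)\big)(a)=(x,f)\ }\tag{5}$$
for all $x\in M$ and $f\in F$. This proves injectivity.

Finally, $\bar M\subseteq L_0$, and $\varphi(F)$ lies in the subalgebra $\bigoplus_{n\ge1}L_n$. Surjectivity makes both inclusions equalities. ∎

## 4. Supplement: the Euclidean conjecture

For a smooth potential $V$ on $\mathbb R^d$, let $\Phi_V$ be the graded homomorphism from $L$ to the Poisson algebra of functions of $(q,p)\in\mathbb R^{2d}$ polynomial in $p$, given by
$$\Phi_V(A)=\tfrac12\,p\cdot p,\qquad \Phi_V(B)=V(q).$$

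**Theorem 2** (Conjecture 1 of [2]). *For every nonzero $Z\in L$ there are a dimension $d$ and a real polynomial $V$ on $\mathbb R^d$ such that $\Phi_V(Z)\ne0$.*

In this section only, we use two textbook facts [6, Chapters 0–1]. Let $\mathcal T(U)$ be the tensor algebra of a vector space $U$, with its product written as juxtaposition.

- (Witt.) The free Lie algebra $\operatorname{Lie}(U)$ is the Lie subalgebra of $\mathcal T(U)$ generated by $U$.
- (Dynkin–Specht–Wever.) The linear map $\theta(y_1\cdots y_k)=[y_1,[\dots,[y_{k-1},y_k]\dots]]$ multiplies each Lie element of length $k$ by $k$.

The first lemma reduces the conjecture to degree zero.

**Lemma 3.** *If $0\ne Z\in L_n$, then $(\operatorname{ad}\bar x)^nZ\ne0$ for some $x\in M$.*

*Proof.* We may assume $n\ge1$. By Theorem 1, $Z=\varphi(f)$ with $0\ne f\in F$.

Let $C\supset M$ be the free commutative nonassociative algebra on $b$ and a second generator $\xi$. Its monomials are the unordered rooted binary trees with leaves labelled $b$ or $\xi$. For $c\in C$, let $D_c$ be the derivation with $D_cb=0$ and $D_c\xi=c$. Graded by the degree of $c$ in $\xi$, these derivations form a Lie algebra of class $\mathfrak P$. So there is a homomorphism $\sigma$ on $L$ with $\sigma(A)=\frac12D_{\xi*\xi}$ and $\sigma(B)=D_b$.

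For $x,y\in M$ we have $[D_x,\sigma(A)]=D_{x*\xi}$ and $[D_y,D_{x*\xi}]=D_{x*y}$. Hence, as in (4),
$$\sigma(\bar x)=D_x,\qquad \sigma(\varphi(x))=D_{x*\xi}.$$
Write $\sigma(Z)=D_c$, where $c$ has degree $n$ in $\xi$. We first show that $c\neq0$.

Expand $f\in\mathcal T(E)$ in words whose letters are $a$ and the monomials of $M$. Then $\sigma(Z)$ is the corresponding combination of products of operators. Up to a nonzero scalar, a word of length $k$ gives
$$D_{y_k*\xi}\cdots D_{y_1*\xi},$$
where $y_k,\dots,y_1$ are its letters with each $a$ replaced by $\xi$.

Call the greatest depth of a $\xi$-leaf the *height* of a tree. The operator $D_{y_i*\xi}$ replaces one $\xi$-leaf by $y_i*\xi$, summing over all choices of leaf. The height rises by one if that leaf was a deepest $\xi$-leaf, and is otherwise unchanged. By induction on $k$,
$$D_{y_k*\xi}\cdots D_{y_1*\xi}\,\xi=\lambda\; y_1*(y_2*\cdots*(y_k*\xi)\cdots)+(\text{trees of height}<k)$$
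with $\lambda>0$. The displayed tree has height $k$ and determines $y_1,\dots,y_k$. So the leading trees of the longest words in $f$ cannot cancel, and $c=\sigma(Z)\xi\ne0$.

For $x\in M$ we have $[D_x,D_c]=D_{D_xc}$, and therefore
$$\sigma\big((\operatorname{ad}\bar x)^nZ\big)\,\xi=D_x^{\,n}c=n!\;c|_{\xi=x}.$$
Take for $x$ a monomial with more leaves than any monomial of $c$. After substituting $x$ for $\xi$ in a monomial of $c$, the inserted copies are exactly the subtrees with as many leaves as $x$. Hence distinct monomials stay distinct, and $c|_{\xi=x}\ne0$. ∎

The second lemma is the degree-zero case from [2, §3]. We give a direct proof, whose first two steps replace the use of [5].

**Lemma 4.** *If $0\ne x\in M$, then $\Phi_V(\bar x)\ne0$ for some real polynomial $V$.*

*Proof.* For an element $v$ of any commutative algebra, write $x(v)$ for the image of $x$ under the homomorphism $b\mapsto v$. Then $\Phi_V(\bar x)=x(V)$, where potentials are multiplied by
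$$V_1*V_2=\{V_2,\{V_1,\tfrac12p\cdot p\}\}=\nabla V_1\cdot\nabla V_2 .$$
We multiply vector fields on a vector space by $u*w=\partial_uw+\partial_wu$.

*Step 1: a left ideal containing no nonzero Lie element.* Let $J\subset\mathcal T(M)$ be the left ideal generated by all $yz+zy-y*z$ with $y,z\in M$. A nonzero element of $J$ is a finite sum
$$\sum w_{\{y,z\}}\,(yz+zy-y*z),\qquad w_{\{y,z\}}\in\mathcal T(M),$$
over unordered pairs of monomials. The tensors $yz+zy$ are linearly independent. So the longest component of this element has length at least two and is symmetric in its last two factors. The map $\theta$ kills that component, so it is not a Lie element. Hence $\operatorname{Lie}(M)\cap J=0$.

*Step 2: a polynomial vector field $v$ with $x(v)\ne0$.* Grade $\mathcal T(M)$ by *weight*, the total number of occurrences of $b$. Both $J$ and $\operatorname{Lie}(M)$ are graded subspaces. Let $R$ be the finite-dimensional quotient of $\mathcal T(M)$ obtained by discarding all weights above the largest weight in $x$. Let $I$ and $\mathfrak g$ be the images of $J$ and $\operatorname{Lie}(M)$ in $R$. Then $\mathfrak g\cap I=0$ and $0\neq x\in\mathfrak g$.

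Let $G=\exp\mathfrak g\subset R$ be the corresponding nilpotent Lie group, and let $\pi:R\to R/I$ be the linear projection. Since $\pi$ is injective on $\mathfrak g$, it embeds a neighbourhood of $1$ in $G$ as a submanifold of $R/I$. So there is a smooth vector field $v$, defined near $\pi(1)$ in $R/I$, with $v(\pi(g))=\pi(gb)$ for all $g$ in an open neighbourhood $\Omega\subset G$ of $1$. We claim that
$$y(v)\big(\pi(g)\big)=\pi(gy)\qquad(y\in M,\ g\in\Omega).\tag{6}$$

This holds for $b$. Suppose it holds for $y$ and $z$. The curve $\pi(ge^{ty})$ has initial velocity $\pi(gy)$, so
$$\big(\partial_{y(v)}\,z(v)\big)\big(\pi(g)\big)=\frac d{dt}\Big|_{t=0}\pi(ge^{ty}z)=\pi(gyz).$$
Adding the same identity with $y$ and $z$ exchanged gives $\pi(g(yz+zy))$. This equals $\pi(g\,(y*z))$, because $I$ is a left ideal. So (6) holds for $y*z$, and the claim follows.

In particular, $x(v)(\pi(1))=\pi(x)\ne0$. This value depends on only finitely many derivatives of $v$ at $\pi(1)$, so we may replace $v$ by a Taylor polynomial.

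*Step 3: from vector fields to potentials.* Identify $R/I$ with $\mathbb R^m$. For $q=(q',q'')\in\mathbb R^{2m}$ put
$$\eta=(q'+iq'')/\sqrt2,\qquad \zeta=(q'-iq'')/\sqrt2 .$$
Extend the product of potentials complex-bilinearly. In these coordinates,
$$V_1*V_2=\nabla_\eta V_1\cdot\nabla_\zeta V_2+\nabla_\zeta V_1\cdot\nabla_\eta V_2 .$$
For a polynomial vector field $u$ on $\mathbb R^m$, put $P_u=\zeta\cdot u(\eta)$. Then $P_u*P_w=P_{u*w}$, so $x(P_v)=P_{x(v)}\ne0$.

Write $P_v=V_1+iV_2$ with $V_1,V_2$ real polynomials in $q$. The expression $x(V_1+sV_2)$ is polynomial in $s$ and nonzero at $s=i$. It is therefore nonzero for some real $s$. ∎

*Proof of Theorem 2.* Every $\Phi_V$ preserves degree, so we may assume $0\ne Z\in L_n$. By Lemma 3, some $(\operatorname{ad}\bar y)^nZ$ is a nonzero element of $L_0$. By Theorem 1, it equals $\bar x$ for a nonzero $x\in M$. Lemma 4 gives a real polynomial $V$ with $\Phi_V(\bar x)\ne0$. Since $\ker\Phi_V$ is an ideal, $\Phi_V(Z)\ne0$. ∎
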